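\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{exp}}
\newcommand{\Pet}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\bf\Large The Petersen graph and Tur\'an exponents in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how dense an optimally pseudorandom graph can be if it avoids a fixed graph $F$. We prove that density $Cn^{-2/5}$ forces the Petersen graph, which disproves the conjecture of Liu, Mubayi and Munh\'a Correia that the critical exponent is $1/3$. More generally, density $n^{-1/(\Delta-1/2)+o(1)}$ forces every graph of girth at least five and maximum degree $\Delta\ge 3$. We also strengthen their general embedding theorem, improving its bound for almost all graphs. Finally, we construct Petersen-free optimally pseudorandom graphs of density $n^{-4/7-o(1)}$, where the previous record was $n^{-3/5}$.
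\end{abstract}

\section{Introduction}

For vertex sets $X,Y$ of a graph $G$, let $e(X,Y)$ be the number of adjacent pairs in $X\times Y$. Following Thomason~\cite{T}, for $0<p\le1$ we call $G$ \emph{$(p,\alpha)$-jumbled} if
\[
\bigl|e(X,Y)-p|X||Y|\bigr|\le \alpha\sqrt{|X||Y|}\qquad\text{for all }X,Y\subset V(G).
\]
An $n$-vertex graph with $\alpha=O(\sqrt{pn})$ is \emph{optimally pseudorandom}. Dense $F$-free graphs of this kind give lower bounds for Ramsey numbers~\cite{MV}. With this motivation, Liu, Mubayi and Munh\'a Correia~\cite{LMM} introduced the exponent $\ex(F)$. It is the supremum of all $\beta$ such that, for some $C$ and infinitely many $n$, there is an $F$-free $(p,\alpha)$-jumbled graph on $n$ vertices with $pn\ge n^{\beta}$ and $\alpha\le C\sqrt{pn}$.

Few values are known for non-bipartite graphs. The bound $\ex(K_t)\le 1-\frac1{2t-3}$ is attained for $t=3$ by a construction of Alon~\cite{A}, and for $t=4$ by a recent construction of Han, Ihringer and Van Maldeghem~\cite{HIV}. For odd cycles we have $\ex(C_t)=2/t$ (see~\cite{AK,KS}). The best general upper bound we know of is the following refinement of a theorem of Conlon, Fox and Zhao~\cite{CFZ}. Given an ordering $v_1,\dots,v_m$ of $V(F)$, write $N_{<i}(v)$ for the number of neighbors of $v$ among $v_1,\dots,v_{i-1}$.

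\begin{theorem}[Liu--Mubayi--Munh\'a Correia~\cite{LMM}]\label{thm:LMM}
Let $v_1,\dots,v_m$ be an ordering of $V(F)$, let $1\le k\le m$ and $d\ge0$. Put $F'=F[\{v_k,\dots,v_m\}]$ and $w(v)=N_{<k}(v)$. Suppose that $F'$ is a forest and that
\begin{enumerate}[label=(\alph*)]
\item $N_{<i}(v_i)+N_{<i}(v_j)\le 2d$ for every edge $v_iv_j$ of $F$ with $i<j$ and $i<k$,
\item $w(y)+w(z)\le 2d$ for every edge $yz$ of $F'$.
\end{enumerate}
Then $\ex(F)\le 1-\frac1{2d+1}$.
\end{theorem}

Our first result allows $F'$ to be arbitrary, at the price of a local condition on the edges that lie in cycles. For a path $xyz$ in a graph $H$ (where $x$ and $z$ may be adjacent), let
\[
\kappa_H(x,y,z)=\bigl|\bigl(N_H(z)\setminus\{y\}\bigr)\cap\bigl(N_H(x)\cup N_H(y)\bigr)\bigr| .
\]

\begin{theorem}\label{thm:general}
In the notation of Theorem~\ref{thm:LMM}, let $F'$ be arbitrary, and let $H$ be obtained from $F'$ by deleting its bridges. Suppose that (a) and (b) hold, and that
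\begin{enumerate}[label=(\alph*),start=3]
\item $w(y)+w(z)+\deg_H(y)-1+\kappa_H(x,y,z)\le 2d$ for every path $xyz$ in $H$.
\end{enumerate}
Then there is $\varepsilon>0$ such that every $n$-vertex $(p,\alpha)$-jumbled graph with $\alpha\le\varepsilon p^{d+1}n$ contains $F$. In particular, $\ex(F)\le 1-\frac1{2d+1}$.
\end{theorem}

If $F'$ is a forest, then (c) is vacuous and we recover Theorem~\ref{thm:LMM}. The choice $k=1$ gives a bound that involves no ordering. Let $\kappa(F)$ be the maximum of $\kappa_F(x,y,z)$ over all paths $xyz$, or $0$ if there are none.

\begin{corollary}\label{cor}
Every graph $F$ of maximum degree $\Delta\ge1$ satisfies $\ex(F)\le 1-\frac1{\Delta+\kappa(F)}$.
\end{corollary}

\noindent\textbf{Remark.} We always have $\kappa(F)\le\Delta-1$, and $\kappa(F)\le 2s-1$ if all codegrees are at most $s\geq 1$. Almost every graph on $m$ vertices has $\Delta=(\frac12+o(1))m$ and $\kappa=(\frac38+o(1))m$, so the denominator in Corollary~\ref{cor} is $(\frac78+o(1))m$. For the same graphs Theorem~\ref{thm:LMM} needs $2d+1\ge(1-o(1))m$. Indeed, the last $O(\log m)$ vertices of any ordering span a cycle, and some edge of this cycle is subject to (a). The same applies to the version with several forests in~\cite[Theorem~2.6]{LMM}.
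\medskip

In terms of the maximum degree alone, the earlier results give the denominator $2\Delta-1$. For graphs of girth at least five we reduce it by more than half.

\begin{theorem}\label{thm:girth}
Let $F$ be a graph of girth at least five.
\begin{enumerate}[label=(\roman*)]
\item If $\Delta\ge2$ and no edge of $F$ joins two vertices of degree greater than $\Delta$, then $\ex(F)\le1-\frac1\Delta$. For every $\Delta$, this is the best possible bound for this class of graphs.
\item If $F$ has maximum degree at most $\Delta$, where $\Delta\ge3$, then $\ex(F)\le 1-\frac1{\Delta-1/2}$.
\item If in addition $F$ has girth at least $2\ell+4$, where $\ell\ge3$, then $\ex(F)\le1-\frac1{\Delta-1+1/\ell}$.
\end{enumerate}
\end{theorem}

For bipartite graphs with degrees at most $\Delta$ on one side, the bound in (i) follows from results of F\"uredi~\cite{F} and Alon, Krivelevich and Sudakov~\cite{AKS}. Kohayakawa, R\"odl and Sissokho~\cite{KRS} embedded triangle-free graphs of maximum degree $\Delta$ at density $p\gg n^{-1/\Delta}$. They assume, however, that \emph{every} set of $j\le\Delta$ vertices has $O(p^jn)$ common neighbors, which jumbledness does not provide.

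The optimality in (i) comes from a general lower bound. Let $m_2(F)$ be the maximum of $\frac{e(J)-1}{v(J)-2}$ over the subgraphs $J$ of $F$ with at least three vertices.

\begin{theorem}\label{thm:lower}
If $F$ contains a cycle, then $\ex(F)\ge 1-1/m_2(F)$.
\end{theorem}

This is the bound suggested by the classical deletion method, and the work lies in showing that the deletion preserves optimal jumbledness. For large powers of balanced rooted graphs, algebraic constructions with nearly optimal eigenvalues were given by Yang~\cite{Y}.

The main example in~\cite{LMM} is the Petersen graph $\Pet$. It is shown there that $\frac25\le\ex(\Pet)\le\frac23$, and it is conjectured that $\ex(\Pet)=\frac23$. We improve both bounds and disprove the conjecture.

\begin{theorem}\label{thm:petersen}
We have $\frac37\le \ex(\Pet)\le\frac35$.
\end{theorem}

We have not been able to determine $\ex(\Pet)$, and the question from~\cite{LMM} of whether $\ex(\Pet)\ge\frac12$ remains open.

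\medskip
\noindent\textbf{Remark.} The upper bounds for general graphs rest on showing that a random embedding hardly depends on the order in which the vertices are placed. The idea of proving this by exchanging consecutive vertices is borrowed from the work of Lov\'asz, Saks and Schrijver~\cite{LSS} on orthogonal representations. Embedding an edge last to gain $1/2$ in the denominator has a precedent in the work of Ferber and Nenadov~\cite{FN} on random graphs. The density condition in Lemma~\ref{lem:tree} is related to the balanced rooted trees of Bukh and Conlon~\cite{BC}.
\medskip

The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Throughout, \emph{whp} means with probability $1-o(1)$, and two distributions are \emph{close} if their total variation distance is $o(1)$.

\section{Upper bounds}\label{sec:upper}

Suppose that $\alpha\le\varepsilon p^{d+1}n/\log n$ forces a copy of $F$. Then $\ex(F)\le1-\frac1{2d+1}$, because $\alpha\le C\sqrt{pn}$ gives $\alpha/(p^{d+1}n)\le C(p^{2d+1}n)^{-1/2}$. Note also that taking $X=Y$ to be one vertex gives $p\le\alpha$. Thus $\alpha\le\varepsilon p^{d+1}n$ implies $n\ge1/\varepsilon$. We will use the following standard fact.

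\begin{lemma}\label{lem:deg}
Let $X$ be a nonempty vertex set in a $(p,\alpha)$-jumbled graph, and let $\delta>0$. At most $\alpha^2/(\delta^2p^2|X|)$ vertices have fewer than $(1-\delta)p|X|$ neighbors in $X$. The same bound holds for the vertices with more than $(1+\delta)p|X|$ neighbors in $X$.
\end{lemma}
\begin{proof}
Either set $Y$ of vertices satisfies $\delta p|X||Y|\le\alpha\sqrt{|X||Y|}$.
\end{proof}

\subsection{Upper bound for the Petersen graph}

The upper bound in Theorem~\ref{thm:petersen} is a case of Theorem~\ref{thm:girth}(ii). We begin with a short direct proof, which gives the following explicit statement. In~\cite[Theorem~2.3]{LMM} the corresponding hypothesis is $\alpha\le p^2n/200$.

\begin{theorem}\label{thm:pet-jumbled}
Every $n$-vertex $(p,\alpha)$-jumbled graph with $\alpha\le p^{7/4}n/200$ contains $\Pet$.
\end{theorem}
\begin{proof}
View $\Pet$ as the disjointness graph of the pairs in $\{1,\dots,5\}$. The four pairs containing $5$ form an independent set $R$, and the other six induce a matching. For each edge $xy$ of this matching, two vertices of $R$ are adjacent to $x$ and the other two are adjacent to $y$. So $\Pet$ is the union of three double stars which share only their set of leaves $R$.

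We have $n\ge200$, so $N=\lfloor n/10\rfloor\ge n/11$ and $\alpha\le\varepsilon p^{7/4}N$ with $\varepsilon=1/15$. Choose disjoint sets $V_v$ of size $N$ for $v\in V(\Pet)$, and map each $v\in R$ to an independent uniform vertex of $V_v$. It suffices to show that each double star fails to extend, with its centers in $V_x$ and $V_y$, with probability less than $1/3$.

Let $a_1,a_2$ be the images of the leaves at $x$, and $a_3,a_4$ the images of the leaves at $y$. Call a vertex \emph{bad for $X$} if it has fewer than $p|X|/2$ neighbors in $X$. By Lemma~\ref{lem:deg},
\begin{equation}\label{eq:bad}
\text{if $|X|\ge\gamma p^{3/2}N$, then at most $4\varepsilon^2N/\gamma$ vertices are bad for $X$.}
\end{equation}
Let $X_0$ be the set of vertices of $V_x$ that are not bad for $V_y$. By~\eqref{eq:bad}, $|X_0|\ge N/2$. Except with probability $8\varepsilon^2$, the set $X_1=X_0\cap N(a_1)$ has size at least $pN/4$. Except with a further probability $16\varepsilon^2$, the set $X_2=X_1\cap N(a_2)$ has size at least $p^2N/8$.

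Let $Y$ be the set of vertices of $V_y$ with a neighbor in $X_2$. Since $X_2\subset X_0$,
\[
p|X_2|N/2\le e(X_2,Y)\le p|X_2||Y|+\alpha\sqrt{|X_2||Y|}.
\]
Hence either $|Y|\ge N/4$ or
\[
|Y|\ge\frac{p^2|X_2|N^2}{16\alpha^2}\ge\frac{p^{1/2}N}{128\varepsilon^2}\ge p^{1/2}N .
\]
In both cases $|Y|\ge p^{1/2}N/4$. By~\eqref{eq:bad}, except with probability $16\varepsilon^2$, the set $Y_1=Y\cap N(a_3)$ has size at least $p^{3/2}N/8$. Except with a further probability $32\varepsilon^2$, the vertex $a_4$ has a neighbor in $Y_1$. This neighbor, together with one of its own neighbors in $X_2$, completes the double star. The total failure probability is at most $72\varepsilon^2<1/3$.
\end{proof}

The exponent $3/5$ is the limit of any argument that extends a positive proportion of all quadruples. If all degrees are $O(pn)$ and $p=o(n^{-2/5})$, then there are only $O(p^5n^6)=o(n^4)$ such double stars.

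\subsection{Upper bound for general graphs}

In this subsection we consider a sequence of $n$-vertex $(p,\alpha)$-jumbled graphs $G$ with $\alpha=o(p^{d+1}n)$. For Theorem~\ref{thm:general} it suffices to show that all but finitely many of them contain $F$. Call $X\subset V(G)$ \emph{$a$-large} if $|X|=\Omega(p^an)$.

\begin{lemma}\label{lem:pair}
Let $X,Y$ be disjoint, with $X$ $a$-large, $Y$ $b$-large and $a+b\le2d$. Then all but $o(|X|)$ vertices of $X$ have $(1+o(1))p|Y|$ neighbors in $Y$. Moreover, if we choose $x\in X$ uniformly and then $y\in N(x)\cap Y$ uniformly, then $xy$ is close to a uniform edge between $X$ and $Y$.
\end{lemma}
\begin{proof}
We have $\alpha^2=o(p^2|X||Y|)$. Lemma~\ref{lem:deg} gives the first assertion, and jumbledness gives $e(X,Y)=(1+o(1))p|X||Y|$. Each edge at a vertex $x$ of typical degree is chosen with probability $(1+o(1))/(p|X||Y|)$, and whp the chosen edge is of this kind.
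\end{proof}

Let $H$ be a graph with disjoint sets $V_v\subset V(G)$ for $v\in V(H)$. Given a partial embedding, the \emph{candidate set} of $v$ consists of the vertices of $V_v$ adjacent to the images of all embedded neighbors of $v$. Given an ordering of $S\subset V(H)$, the \emph{greedy process} maps each vertex in turn to a uniform element of its candidate set, and fails if that set is empty. We write $N_S(v)$, $N_S[v]$ and $\deg_S(v)$ for the open neighborhood, closed neighborhood and degree in the subgraph induced on $S$.

\begin{lemma}\label{lem:order}
Let $H$ be a graph with nonnegative weights $w$ satisfying (b) on all its edges and (c) on all its paths. Suppose that each $V_v$ is $w(v)$-large. Then the following hold for every $S\subset V(H)$.
\begin{enumerate}[label=(\arabic*)]
\item In any ordering of $S$, whp each vertex $v$ is chosen from a candidate set of size $(1+o(1))p^j|V_v|$, where $j$ is the number of neighbors that precede it.
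\item Any two orderings of $S$ give close distributions.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S'\subset S''\subsetneq S$, then we may order $S''$ with $S'$ first. So the process on $S''$, restricted to $S'$, is close to the process on $S'$. We call this property \emph{locality}.

For (1) we only need to consider the last vertex $y$, and we may assume that $B=N_S(y)$ is nonempty. By locality we may generate the images of $B$ by the process on $B$. Let $z$ be its last vertex. Just before $z$ is embedded, the candidate sets $Y$ of $y$ and $Z$ of $z$ whp have the predicted sizes, by induction. So $Y$ is $(w(y)+|B|-1)$-large and $Z$ is $(w(z)+|N_H(z)\cap B|)$-large. These two exponents sum to at most $2d$. This follows from (b) if $|B|=1$, and otherwise from (c) with any $x\in B\setminus\{z\}$. By Lemma~\ref{lem:pair}, whp the image of $z$ has $(1+o(1))p|Y|$ neighbors in $Y$. This proves (1).

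For (2), note that orderings with the same last vertex give close distributions, by induction. Write $x\equiv y$ if the orderings ending in $x$ and those ending in $y$ give close distributions. To prove $x\equiv y$ it suffices to compare two orderings that differ by exchanging their last two vertices $x$ and $y$. If $x,y$ are nonadjacent, the two distributions are equal. If they are adjacent, then Lemma~\ref{lem:pair}, applied to their candidate sets after the rest of $S$ is embedded, shows that
\begin{equation}\label{eq:swap}
x\equiv y\quad\text{whenever}\quad w(x)+w(y)+(\deg_S(x)-1)+(\deg_S(y)-1)\le2d .
\end{equation}

Now let $xy$ be any edge in $S$, and put $S'=N_S[x]\cup N_S[y]$. The distance between the two distributions is, up to $o(1)$, the expectation of a function with values in $[0,1]$ of the images of $S'\setminus\{x,y\}$. If $S'\ne S$, this is $o(1)$ by locality and the induction hypothesis for $S'$. So assume that $S'=S$.

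Suppose first that all $t=|S|-2$ other vertices are adjacent to both $x$ and $y$. Then~\eqref{eq:swap} applies. Its hypothesis follows from (b) if $t=0$, and otherwise from (c) for a path $uyx$ with $u\in S\setminus\{x,y\}$.

In the remaining case, by symmetry, some $z\in S\setminus\{x,y\}$ is adjacent to $y$ but not to $x$. Then $x\equiv z$. Since $S\subset N_H(x)\cup N_H(y)$, we have $\deg_S(z)-1\le\kappa_H(x,y,z)$. So (c) and~\eqref{eq:swap} give $z\equiv y$, and therefore $x\equiv y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Start with disjoint sets $V_v$ of size $\lfloor n/m\rfloor$. We embed $v_1,\dots,v_{k-1}$ as in~\cite{CFZ,LMM}. Suppose that, before step $i<k$, the candidate set of each remaining vertex $v$ is $N_{<i}(v)$-large. By (a) and Lemma~\ref{lem:pair}, almost every candidate for $v_i$ preserves this property for the next step. After these steps, rename the candidate set of each $v\in V(F')$ as $V_v$. It is $w(v)$-large.

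Let $A$ be a union of vertex sets of components of $H$. We show that, for any disjoint $w(v)$-large sets $V_v$ and all large $n$, the graph $F'[A]$ has an embedding that maps each $v$ into $V_v$. The case $A=V(F')$ finishes the proof. We use induction on the number of edges of $F'[A]$ that are not in $H$. If there are none, Lemma~\ref{lem:order} applies.

Otherwise such an edge $yz$ is a bridge. Split $A$ into parts $A_y\ni y$ and $A_z\ni z$ joined only by $yz$. Let $Y\subset V_y$ be the set of images of $y$ in embeddings of $F'[A_y]$, and define $Z\subset V_z$ similarly. Then $|Y|\ge|V_y|/2$ for large $n$. If not, we could pass to a subsequence and apply the induction hypothesis with $V_y\setminus Y$ in place of $V_y$, a contradiction. Likewise $|Z|\ge|V_z|/2$. By (b) and Lemma~\ref{lem:pair} there is an edge between $Y$ and $Z$, and it joins two embeddings as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:girth}(i)]
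Take $2d=\Delta-1$, $w=0$, and disjoint sets $V_v$ of linear size. Since $\kappa(F)=0$, Lemma~\ref{lem:order} applies to every subgraph of $F$ of maximum degree at most $\Delta$. Let $I$ be the independent set of vertices of degree greater than $\Delta$. We show by induction on $|S|$ that (1) and (2) hold for all $S\supset I$, when only orderings that begin with $I$ are considered. The case $S=I$ is trivial.

Let $S'=I\cup N_S[y]$ when we study the last vertex $y$. Let $S'=I\cup N_S[x]\cup N_S[y]$ when we exchange two adjacent last vertices $x,y$. If $S'\ne S$, we conclude by locality and induction, as before. If $S'=S$, then each vertex of $I$ has degree at most two in $F[S]$, because it has at most one neighbor in the closed neighborhood of any vertex outside $I$. So $F[S]$ has maximum degree at most $\Delta$, and Lemma~\ref{lem:order} applies. Taking $S=V(F)$ gives an embedding of $F$.
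\end{proof}

\subsection{Upper bound for graphs of large girth}

We now prove parts (ii) and (iii) of Theorem~\ref{thm:girth}. Put $\ell=2$ in case (ii). In both cases let $\theta=\Delta-1+1/\ell$. We show that $F\subset G$ for large $n$ along any sequence with
\[
\alpha=o\bigl(p^{(\theta+1)/2}n/\log n\bigr).
\]

Choose disjoint sets $V_v$ of linear size for $v\in V(F)$. By Lemma~\ref{lem:deg}, after deleting $o(n)$ vertices we may assume that every vertex of $V_u$ has at most $(1+o(1))p|V_v|$ neighbors in $V_v$, for all $u,v$. We call this the \emph{degree bound}. We will embed each $v$ into $V_v$, so we may treat the components of $F$ separately and assume that $F$ is connected.

Give each $V_v$ the uniform probability measure. A function $K$ on $V_u\times V_v$ acts as the operator $(Kh)(x)=\EE_yK(x,y)h(y)$. Let $J$ be the constant kernel $1$ and $I$ the identity operator. Let $g$ be $1/p$ times the adjacency function of $G$, and put $E=g-J$. The relevant pair of sets will be clear from the context. We have
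\begin{equation}\label{eq:E}
\|E\|^2=o(p^{\theta-1}),\qquad \max_x\,(EE^*)(x,x)=O(1/p).
\end{equation}
The second estimate follows from the degree bound. For the first, a unit vector in $\mathbb R^n$ with entries $h_1\ge\dots\ge h_n\ge h_{n+1}=0$ is the combination of the indicators of initial segments with coefficients $h_i-h_{i+1}$. By the Cauchy--Schwarz inequality,
\[
\sum_i(h_i-h_{i+1})\sqrt i=\sum_ih_i(\sqrt i-\sqrt{i-1})\le\sqrt{1+\log n}.
\]
Splitting vectors into positive and negative parts and applying jumbledness gives $\|E\|=O(\alpha\log n/(pn))$.

Consider a subtree of $F$ on $T\cup R$, where $T$ is connected and $R$ is a set of leaves, called \emph{roots}. For $\mathbf x\in\prod_{u\in R}V_u$, let $f_T(\mathbf x)$ be the average of $\prod_{uv}g(x_u,x_v)$ over all $(x_v)_{v\in T}\in\prod_{v\in T}V_v$, the product being over the edges of the tree. This is the normalized number of extensions of $\mathbf x$. For connected $T'\subset T$, let $\bar e(T')$ count the edges inside $T'$ and the edges from $T'$ to $R$.

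\begin{lemma}\label{lem:tree}
If $\bar e(T')\le\theta|T'|$ for all nonempty connected $T'\subset T$, then $\EE(f_T-1)^2=o(1)$.
\end{lemma}
\begin{proof}
First, $\EE f_T=1+o(1)$. To see this, integrate out the leaves one at a time. Each contributes a factor $1+(E1)(x)$ at its neighbor $x$, where $\|E1\|_2=o(1)$. The rest of the tree, with $x$ fixed, contributes at most $1+o(1)$ by the degree bound. It remains to prove $\EE f_T^2\le1+o(1)$.

Hang the tree from some $v_0\in T$. For $v\in T$, let $\phi_v(x)$ be the normalized number of extensions to the branch below $v$ with $v$ mapped to $x$. Let $\Phi_v(x,x')=\EE\,\phi_v(x)\phi_v(x')$, the expectation being over the images of the roots. Then $\Phi_v$ is the pointwise product, over the children $u$ of $v$, of the positive semidefinite kernels
\[
\Psi_u=gg^*\quad(u\in R),\qquad \Psi_u=g\Phi_ug^*\quad(u\in T).
\]
Let $a_v$ be the maximum of $\bar e(T')-\theta(|T'|-1)$ over the connected sets $T'\subset T$ with top vertex $v$. By hypothesis $a_v\le\theta$. Put $b_u=1$ for $u\in R$ and $b_u=a_u+1-\theta$ for $u\in T$. Then $a_v=\sum_u\max(b_u,0)$, summed over the children of $v$.

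We prove by induction from the bottom that, in the positive semidefinite order,
\begin{equation}\label{eq:psd}
\Phi_v\preceq B_v+\eta_vI,\qquad \eta_v=o(p^{\theta-a_v}),
\end{equation}
where $B_v$ is positive semidefinite with diagonal at most $1+o(1)$. In particular $\eta_v=o(1)$, and all entries of $B_v$ are at most $1+o(1)$.

Fix $\delta>0$. For a child $u\in R$ we have $\Psi_u\preceq(1+\delta)J+(1+1/\delta)EE^*$. For a child $u\in T$ we have $\Psi_u\preceq(gB_ug^*+2\eta_uJ)+2\eta_uEE^*$. By the degree bound, in both cases
\[
\Psi_u\preceq B'_u+\lambda_uEE^*,\qquad\lambda_u=O_\delta(p^{1-b_u}),
\]
where $B'_u$ is positive semidefinite with diagonal at most $1+\delta+o(1)$.

By Schur's product theorem, pointwise products of positive semidefinite kernels respect $\preceq$, and they satisfy $\|K\circ K'\|\le\|K\|\max_xK'(x,x)$. Multiply the bounds for the $\Psi_u$ and expand. Let $B_v$ be the product of the $B'_u$. Every other term takes the factor $\lambda_uEE^*$ for $u$ in a nonempty set $W$ of children. By~\eqref{eq:E}, its norm is
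\[
O\Bigl(p\max\|E\|^2\prod_{u\in W}\frac{\lambda_u}{p}\Bigr)=o\bigl(p^{\theta-\sum_{u\in W}b_u}\bigr)=o(p^{\theta-a_v}).
\]
Letting $\delta\to0$ slowly proves~\eqref{eq:psd}. Finally, $\EE f_T^2=\langle1,\Phi_{v_0}1\rangle\le1+o(1)$.
\end{proof}

Call $\mathbf x$ \emph{typical} for $T$ if $|f_T(\mathbf x)-1|\le\xi$. Here $\xi\to0$ slowly enough that almost all tuples are typical for each tree covered by Lemma~\ref{lem:tree}.

Let $S\subset V(F)$. A vertex of $S$ is \emph{low} if its degree in $F[S]$ is less than $\Delta$. A \emph{block} of $S$ is a low vertex or a connected set of $\ell$ vertices. A \emph{piece} of $S$ is a connected set which contains a block and has at most $2$ vertices in case (ii), or at most $2\ell$ vertices in case (iii). We write $N_S(T)$ for the set of vertices of $S\setminus T$ with a neighbor in $T$.

A set $B\subset S$ is \emph{closed} in $S$ if $S$ can be reduced to $B$ by repeatedly deleting a block of the current set. This holds whenever every component of $F[S\setminus B]$ contains a block of $S$. Indeed, once a block is deleted from a component, the rest of that component can be deleted one low vertex at a time.

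\begin{lemma}\label{lem:piece}
Let $T$ be a piece of $S$. The edges of $F[S]$ meeting $T$ form a tree with root set $N_S(T)$ that satisfies the hypothesis of Lemma~\ref{lem:tree}. The set $N_S(T)$ is independent, and it is closed in $S\setminus T$.
\end{lemma}
\begin{proof}
The girth exceeds $|T|+2$. So these edges form a tree, the vertices of $N_S(T)$ are leaves of it, and $N_S(T)$ is independent. For connected $T'\subset T$, summing degrees gives $\bar e(T')\le(\Delta-1)|T'|+1$. The term $+1$ can be dropped if $T'\ne T$ or if $T'$ contains a low vertex. Otherwise $|T'|\ge\ell$. In all cases $\bar e(T')\le\theta|T'|$.

Suppose that a component $D$ of $F[S\setminus(T\cup N_S(T))]$ contains no block. Then $D$ has fewer than $\ell$ vertices, all of degree $\Delta$ in $F[S]$. In case (ii), $D$ is one vertex with at least three neighbors in $N_S(T)$. Two of them share a neighbor in $T$, which gives a $4$-cycle. In case (iii), $D$ is a tree, so one of its vertices has at least two neighbors in $N_S(T)$. This gives a cycle of length at most $|T|+3\le2\ell+3$. Both conclusions contradict the girth.
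\end{proof}

A \emph{copy} of $S$ is an embedding of $F[S]$ in $G$ that maps each $v$ into $V_v$. Put $M_S=p^{e(F[S])}\prod_{v\in S}|V_v|$. A family of copies of $S$ is \emph{full} if its size is $(1+o(1))M_S$. Two families are \emph{equivalent} if their symmetric difference has size $o(M_S)$.

\begin{lemma}\label{lem:families}
There are full families $\Omega_S$, for $S\subsetneq V(F)$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item If $B$ is closed in $S$, then the restriction to $B$ of a uniform member of $\Omega_S$ is close to a uniform member of $\Omega_B$.
\item For a piece $T$ of $S$, let $\Omega[S,T]$ be the family of all copies of $S$ whose restriction to $S\setminus T$ lies in $\Omega_{S\setminus T}$ and whose restriction to $N_S(T)$ is typical for $T$. Then $\Omega_S$ is equivalent to $\Omega[S,T]$ for every block $T$ of $S$.
\end{enumerate}
\end{lemma}
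\begin{proof}
Let $\Omega_\emptyset$ consist of the empty map, and use induction on $|S|$. Let $T$ be a piece of $S$. By Lemma~\ref{lem:piece} and (1), a uniform member of $\Omega_{S\setminus T}$ restricts to a nearly uniform member of $\Omega_{N_S(T)}$. Since $N_S(T)$ is independent, this full family contains almost all tuples. So the restriction is whp typical for $T$. Consequently,
\begin{equation}\label{eq:full}
\text{$\Omega[S,T]$ is full, and a uniform member restricts to a nearly uniform member of $\Omega_{S\setminus T}$.}
\end{equation}
Write $T\equiv T'$ if $\Omega[S,T]$ and $\Omega[S,T']$ are equivalent. It suffices to prove that $T\equiv T'$ for all blocks $T,T'$. We can then take $\Omega_S=\Omega[S,T]$ for any block $T$, and (1) follows from~\eqref{eq:full} and induction.

\begin{claim}\label{claim}
The following relations hold.
\begin{enumerate}[label=(R\arabic*)]
\item If $T,T'$ are disjoint blocks with no edge between them, then $T\equiv T'$.
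\item If a piece $U$ contains a block $T$, then $T\equiv U$.
\item In case (ii), let $e$ be an edge, and let $b\notin e$ be a vertex of degree one in $F[S]$ whose neighbor lies in $e$. Then $\{b\}\equiv e$.
\end{enumerate}
\end{claim}
\begin{proof}
For (R1), note that $T'$ is a block of $S\setminus T$. Apply (2) to $S\setminus T$. It shows that $\Omega[S,T]$ is equivalent to the family of copies that extend a member of $\Omega_{S\setminus(T\cup T')}$ and are typical for both $T$ and $T'$. This description is symmetric in $T$ and $T'$.

For (R2), the set $S\setminus U$ is closed in $S\setminus T$, since every component of $F[U\setminus T]$ has a vertex adjacent to $T$. By~\eqref{eq:full} and (1), a uniform member of $\Omega[S,T]$ restricts to a nearly uniform member of $\Omega_{S\setminus U}$. So it lies in $\Omega[S,U]$ whp. Both families are full, so they are equivalent.

For (R3), put $S'=S\setminus\{b\}$. Let $\mathcal A$ be the family of all copies of $S$ that extend a member of $\Omega[S',e]$. The degree bound gives $|\mathcal A|\le(1+o(1))M_S$. By (2) for $S'$, almost all of $\Omega[S,\{b\}]$ lies in $\mathcal A$. The vertex $b$ is isolated in $S\setminus e$. So a uniform member of $\Omega[S,e]$ restricts to a nearly uniform member of $\Omega_{S'\setminus e}$, and hence it lies in $\mathcal A$ whp. Thus both full families are equivalent to $\mathcal A$.
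\end{proof}

In case (iii), two blocks either satisfy the hypothesis of (R1) or have a piece as their union. So all blocks are equivalent, and we are done.

In case (ii) the blocks are the low vertices and the edges. Since $F$ is connected and $S\ne V(F)$, there is a low vertex $b$. All low vertices are equivalent, by (R1) and (R2). Call an edge \emph{bad} if it is not equivalent to them, and suppose that $e=uv$ is bad. By (R2), $u$ and $v$ have degree $\Delta$. By (R1), every low vertex is adjacent to $u$ or $v$. Say that $b$ is adjacent to $u$. By (R3), $b$ has a second neighbor. By the girth, this neighbor lies in $D=S\setminus(e\cup N_S(e))$.

The set $D$ contains no low vertex. Each of its vertices has at most one neighbor in $N_S(u)$ and at most one in $N_S(v)$. So $F[D]$ has minimum degree at least $\Delta-2\ge1$. By (R1), every edge of $F[D]$ is equivalent to $e$ and hence bad. So every such edge has an end adjacent to $b$. As $N_S(b)$ is independent, some vertex of $D$ is not adjacent to $b$. All its neighbors in $D$ lie in $N_S(b)$, so it has at most one of them. Hence $\Delta=3$.

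It follows that $b$ has exactly one neighbor $u'$ in $D$, and that $F[D]$ is a star centered at $u'$. Each leaf of this star has degree three, so it has a neighbor in $N_S(u)\setminus\{v\}$. This neighbor is not $b$, as there are no triangles, so it is the third neighbor of $u$. Two leaves would now create a $4$-cycle. Hence $D$ is a single edge $e'$, and $N_S(e')=N_S(e)$.

Thus $F[S]$ is the union of two double stars with the same four roots. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:tree}, the total number of copies of $S$ is
\[
M_S\,\EE(f_ef_{e'})\le M_S\|f_e\|_2\|f_{e'}\|_2=(1+o(1))M_S .
\]
So any two full families are equivalent, which contradicts the assumption that $e$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}(ii) and (iii)]
The set $S=V(F)$ has a block $T$, because $F$ has either a low vertex or a cycle, and every cycle has more than $\ell$ vertices. The proof of~\eqref{eq:full} uses only the families on proper subsets of $S$. So $\Omega[V(F),T]$ is full, and in particular it is nonempty for large $n$.
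\end{proof}

\section{$F$-free pseudorandom graphs}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower} and deduce the remaining assertions. We use two known results. First, for fixed $0<c<1$ and $p=n^{-c}$, the random graph $G(n,p)$ is whp $(p,O(\sqrt{pn}))$-jumbled~\cite[Corollary~2.3]{KS}. Second, we use Talagrand's inequality~\cite{Ta} in the following form. Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose that for each $\omega\in\mathcal B$ there is a nonempty set $U$ of coordinates such that every member of $\mathcal A$ differs from $\omega$ in at least $s\sqrt{|U|}$ coordinates of $U$. Then $\PP(\mathcal A)\PP(\mathcal B)\le e^{-s^2/4}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Passing to a subgraph, we may assume that $F$ itself attains $m_2=m_2(F)>1$. Let $F$ have $v$ vertices and $f$ edges. Fix a small $\eta>0$, and let $G=G(n,p)$ with $p=n^{-1/m_2-\eta}$. Let $D$ be the spanning subgraph formed by the edges that lie in a copy of $F$. Then $G-D$ is $F$-free. We show that $D$ is jumbled.

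A subgraph of $F$ with $v'$ vertices and $f'$ edges, where $1\le f'<f$, satisfies $f-f'\ge m_2(v-v')$. Hence
\begin{equation}\label{eq:balanced}
n^{v-v'}p^{f-f'}\le n^{-\eta}.
\end{equation}
Let $j=\lceil3/\eta\rceil$, and let $L$ be a sufficiently large constant. If an edge lies in more than $L$ copies of $F$, then we can list $j$ of these copies so that each has an edge outside the earlier ones. By~\eqref{eq:balanced}, the expected number of such configurations is $O(n^{2-\eta j})=o(1)$. So the event $\mathcal E$ that every edge lies in at most $L$ copies of $F$ holds whp.

Write $\PP'$ and $\EE'$ for probability and expectation conditioned on $\mathcal E$. By symmetry, every pair belongs to $D$ with the same conditional probability $p_D$. By~\eqref{eq:balanced}, $p_D=O(n^{v-2}p^f)=o(p)$.

Fix $X,Y$ with $|X||Y|\ge n/p$, and put $Z=e_D(X,Y)$. Let $0\le a<b$, and consider an outcome in $\mathcal E$ with $Z=z\ge b$. For each edge counted by $Z$ choose a copy of $F$ containing it, and let $U$ be the union of the edge sets of these copies. Then $|U|\le fz$. Each edge of $U$ lies in at most $L$ of the chosen copies, and each copy accounts for at most $2f$ of the value of $Z$. So any graph with $Z\le a$ misses at least $(z-a)/(2Lf)$ edges of $U$. Since $(z-a)/\sqrt z$ increases with $z$, Talagrand's inequality gives
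\[
\PP'(Z\le a)\,\PP'(Z\ge b)\le4\exp\Bigl(-\frac{(b-a)^2}{Kb}\Bigr),\qquad K=16L^2f^3 .
\]
If $M$ is a median of $Z$ under $\PP'$, it follows that for all $t>0$,
\begin{equation}\label{eq:conc}
\PP'(|Z-M|\ge t)\le16\exp\Bigl(-\frac{t^2}{K(M+t)}\Bigr).
\end{equation}
Integrating~\eqref{eq:conc} gives $|\EE'Z-M|=O(\sqrt M+1)$. Also $\EE'Z=p_D(|X||Y|-|X\cap Y|)$ and $M\le2\EE'Z\le2p|X||Y|$.

Take $t=C\sqrt{pn|X||Y|}$. Since $|X||Y|\ge n/p$, we have $t\le Cp|X||Y|$. So the right side of~\eqref{eq:conc} is at most $16\exp(-C^2n/(K(2+C)))$, which is below $5^{-n}$ for a large constant $C$. A union bound over at most $4^n$ pairs shows that whp
\begin{equation}\label{eq:D}
\bigl|e_D(X,Y)-p_D|X||Y|\bigr|=O\bigl(\sqrt{pn|X||Y|}\bigr)
\end{equation}
for all $X,Y$ with $|X||Y|\ge n/p$. If $|X||Y|<n/p$, then $p|X||Y|\le\sqrt{pn|X||Y|}$. In that range~\eqref{eq:D} follows from $0\le e_D(X,Y)\le e_G(X,Y)$ and the jumbledness of $G$.

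Thus whp $G-D$ is $(p-p_D,O(\sqrt{pn}))$-jumbled, with $p-p_D=(1-o(1))p$. Hence $\ex(F)\ge1-1/m_2-\eta$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:petersen}]
The upper bound follows from Theorem~\ref{thm:pet-jumbled}, with $d=3/4$. Since $m_2(\Pet)\ge14/8$, Theorem~\ref{thm:lower} gives $\ex(\Pet)\ge3/7$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{thm:girth}(i)]
Let $q>\Delta$ be a prime. Let $F_q$ be the incidence graph between the points of $\{1,\dots,\Delta\}\times\mathbb Z_q$ and the $q^2$ lines $\{(i,a+ib):1\le i\le\Delta\}$, where $a,b\in\mathbb Z_q$. This graph is bipartite and has no $4$-cycle, and every line has degree $\Delta$. So it satisfies the hypothesis of (i). Moreover,
\[
m_2(F_q)\ge\frac{\Delta q^2-1}{q^2+\Delta q-2}\longrightarrow\Delta\qquad(q\to\infty).
\]
By Theorem~\ref{thm:lower}, $\ex(F_q)\to1-1/\Delta$.
\end{proof}

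\end{document}
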